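\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak t}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ES}{\mathfrak R}
\newcommand{\A}{\mathrm A}
\newcommand{\G}{\mathrm G}
\newcommand{\U}{\mathrm U}
\newcommand{\Y}{\mathrm Y}
\newcommand{\Zg}{\mathrm Z(\g)}
\newcommand{\Mr}{\mathrm M}
\newcommand{\Lr}{\mathrm L}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm O}
\newcommand{\cH}{\mathcal H}
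\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\bi}{{\tilde\imath}}
\newcommand{\bk}{{\tilde k}}
\newcommand{\xic}{\check\xi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Partial traces and representations of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Y(\g')$ be the Yangian of $\g'=\gl_n$, or the twisted Yangian of
$\g'=\spl_n,\so_n$. Khoroshkin and Nazarov proved an irreducibility theorem
for the images of Zhelobenko operators. They used it to realize the
irreducible finite-dimensional $\Y(\g')$-modules, assumed integrable when
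$\g'=\so_n$, as quotients of tensor products of exterior powers of $\CC^n$.
We give a short proof of their theorem in its full generality, and of these
realizations. An invariant which takes one given primitive vector to another
is constructed directly, as a partial trace. The construction rests on the
classical description of the centre of an enveloping algebra and on the
formulas of Weyl. It uses neither the generalized Harish-Chandra isomorphism
nor the theory of Harish-Chandra bimodules.
\end{abstract}

\setcounter{section}{-1}
\section{Preface}

\subsection{Brief introduction}

Let $\G$ be a complex reductive algebraic group with the Lie algebra
$\g=\n\oplus\h\oplus\n'$. Suppose that $\G$ acts on an associative algebra
$\A$, and that the differential of this action comes from a homomorphism
$\U(\g)\to\A$. By a theorem of Harish-Chandra and of Lepowsky and McCollum
\cite{LM}, the centralizer $\A^\g$ acts irreducibly on the multiplicity spaces
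of finite-dimensional irreducible $\g$-modules in an irreducible $\A$-module.
Khoroshkin and Nazarov \cite{KN} extended this to weights $\la$ which need not
be integral. They only require $\la+\rho$ to be \emph{nonsingular}: its values
on the positive coroots must not be negative integers.

Their main result concerns the algebra $\A=\U(\g)\ot\cH$, where $\cH$ is a Weyl
or Clifford algebra with its Fock module $\cP$. Let $M_\mu$ be any Verma
module. The longest element of the Weyl group defines a Zhelobenko operator
$\xic_0$ on the space $\Mr_\mu^\la$ of $\n$-coinvariants of weight $\la$ of
$M_\mu\ot\cP$. The \emph{irreducibility theorem}
\cite[Theorem 3.8, Corollary 3.9]{KN} says that for nonsingular $\la+\rho$ the
quotient $\Mr_\mu^\la/\Ker\xic_0$ is zero or an irreducible $\A^\G$-module. If
$\G$ is disconnected, there is an extra condition on the stabilizer of $\la$.
For the reductive dual pairs of Howe \cite{H} the algebra $\A^\G$ acts through
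a Yangian or a twisted Yangian, and the theorem yields realizations of their
irreducible modules \cite[Theorems 5.1, 5.3--5.5]{KN}. For $\Y(\gl_n)$ these
go back to Cherednik \cite{C} and to Akasaka and Kashiwara \cite{AK}. Explicit
formulas for the operators were found later in \cite{KNP}.

The proof in \cite{KN} has three stages. A Shapovalov form gives irreducibility
over a subalgebra of the localized Mickelsson algebra. A cancellation of
denominators then gives irreducibility over the invariants of the Zhelobenko
automorphisms. Finally, these invariants are lifted to $\A^\G$ by the
generalized Harish-Chandra isomorphism, which is the subject of a separate
paper with Vinberg \cite{KNV}. Joseph gave another proof of that isomorphism
\cite{J1}. He also studied the irreducible modules of the algebras
$(\End V\ot\U(\g))^\g$ in \cite{J2}, by using the correspondence between the
category $\mathcal O$ and Harish-Chandra bimodules \cite{BG}. On that route
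the difficulty lies in the correspondence itself. Its usual proof needs
Kostant's theorem on harmonic polynomials and Duflo's theorem on the
annihilators of Verma modules.

In Section 1 we replace all this by one formula. Let $u,v$ be $\n'$-invariant
vectors of weight $\la$ in any $\A$-module, such that $v=Bu$ for some
$B\in\A$ of weight zero. We extend $B$ to a $\g$-invariant matrix
$\widetilde B\in\End V\ot\A$, where $V$ is a finite-dimensional $\g$-module.
Then we write down, as a determinant, a central element $Z$ of $\U(\g)$ such
that
\[
\tr\bigl(\widetilde B\,\delta(Z)\bigr)\,u=c\,v\qquad\text{with}\quad c\ne0 .
\]
Here $\delta$ is the diagonal action and the trace is taken over $V$. The
number $c$ is an explicit product, and nonsingularity is used only to make its
factors non-zero. Weights on the walls need no separate treatment. The result
is Theorem \ref{main}.

The devices combined in this argument are known. Partial traces of central
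elements, and their evaluation by the Weyl dimension formula, are due to
Bernstein \cite{B}. Lemma \ref{lift} is a special case of a theorem of
Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. Our determinant is a
Bezoutian, as in \cite{SS}. It is formed from products over the weights of $V$
similar to those of Kostant \cite{K}.

\subsection{Overview of Section 2}

In Section 2 we show that $\Mr_\mu^\la/\Ker\xic_0$ is the space of
$\n'$-invariants of weight $\la$ in $L_\mu\ot\cP$, where $L_\mu$ is the
irreducible quotient of $M_\mu$. The irreducibility theorem, which is our
Theorem \ref{irr}, follows at once. This identification was made in
\cite[Propositions 2.9 and 3.7]{KN} under a non-vanishing hypothesis, as a
consequence of irreducibility. We obtain it directly. We use the extremal
projector of Asherova, Smirnov and Tolstoy \cite{AST}, together with two
formulas \eqref{lead} and \eqref{step}. Both formulas occur in \cite{KN}, and
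both are proved here.

\subsection{Overview of Sections 3 and 4}

In Section 3 we apply Theorem \ref{irr} to tensor products of symmetric or
exterior powers of $\CC^n$. In Section 4 we derive the four realization
theorems of \cite{KN} together. These two sections follow the plan of
\cite[Sections 4 and 5]{KN}, and we claim no new idea for them. As in that
paper, three results are taken from earlier literature: the first fundamental
theorem of invariant theory, the description of $\Mr_\mu^\la$ as a tensor
product \cite{KN1,KN2,KN3,KN4}, and the classification of highest weights by
Drinfeld \cite{D} and Molev \cite{M}. No result first proved in \cite{KN} or
\cite{KNV} is assumed anywhere below.

%=====================================================================
\section{Partial traces}

\subsection{Generalities}

Let $\G$ be a complex reductive algebraic group, possibly disconnected. Fix a
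triangular decomposition $\g=\n\oplus\h\oplus\n'$ of its Lie algebra. For each
positive root $\al$ choose root vectors $E_\al\in\n'$ and $F_\al\in\n$ such
that $[E_\al,F_\al]$ is the coroot $H_\al$. Let $\rho$ be the half-sum of the
positive roots, and let $\mathrm T$ be the torus with the Lie algebra $\h$.
The group $\ES=\mathrm{Norm}_\G(\mathrm T)/\mathrm T$ is a semidirect product
$\mathfrak T\ltimes\Sym$. Here $\Sym$ is the Weyl group, while $\mathfrak T$
preserves the set of positive roots and is isomorphic to the group of
components of $\G$. Put $\om\circ\la=\om(\la+\rho)-\rho$ for $\om\in\ES$.
Denote by $\ES_\la$ and $\Sym_\la$ the stabilizers of $\la\in\h^*$ under this
shifted action.

For a $\g$-module $K$ let $K^\la$ be its subspace of weight $\la$. Let
$K^{[\la]}\subset K^\la$ consist of the vectors annihilated by $\n'$; we call
them \emph{primitive}. The highest vectors of the Verma module $M_\mu$ and of
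its irreducible quotient $L_\mu$ are both denoted by $1_\mu$. For a dominant
integral weight $x$ the dimension of $L_x$ equals
\[
d(x)=\prod_{\al>0}\,(x+\rho)(H_\al)/\rho(H_\al).
\]
Besides the formulas of Weyl, we need two standard facts.
\begin{itemize}
\item[(a)] The centre $\Zg$ of $\U(\g)$ is identified with the algebra of
polynomials on $\h^*$ invariant under the shifted action of $\Sym$, so that
$Z\in\Zg$ acts on $M_x$ by $Z(x)$. This algebra has $r=\dim\h$ free
generators, and their Jacobian is a non-zero multiple of $d(x)$. See
\cite[Section 1.10]{Hu2} and \cite[Sections 3.5 and 3.13]{Hu1}.
\item[(b)] If $\la+\rho$ is nonsingular and $\gamma$ is a non-empty sum of
positive roots, then $\la+\gamma\notin\Sym\circ\la$. See
\cite[Sections 3.4 and 3.5]{Hu2}.
\end{itemize}

By a \emph{$\G$-algebra} we mean a unital associative algebra $\A$ with a
rational action of $\G$ by automorphisms, and with an equivariant homomorphism
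$\U(\g)\to\A$ such that the differential of the action is given by the
commutators with $\g$.

\subsection{Leading terms}

Let $K$ be any $\g$-module. The \emph{leading term} of $w\in L_\mu\ot K$ is the
vector $\langle w\rangle\in K$ such that
$w\in1_\mu\ot\langle w\rangle+(\n L_\mu)\ot K$.

\begin{lemma}\label{inj}
If $w\in L_\mu\ot K$ is annihilated by $\n'$ and $\langle w\rangle=0$, then
$w=0$.
\end{lemma}

\begin{proof}
Suppose that $w\ne0$. Write $w=\sum w_\gamma$ with
$w_\gamma\in L_\mu^\gamma\ot K$, and take a maximal $\gamma$ with
$w_\gamma\neq0$. The component of $E_\al w$ in $L_\mu^{\gamma+\al}\ot K$ is
$(E_\al\ot1)\,w_\gamma$, so $\n'\ot1$ annihilates $w_\gamma$. Since $L_\mu$ is
irreducible, $\gamma=\mu$. Thus $\langle w\rangle\ne0$.
\end{proof}

\begin{lemma}\label{lift}
Let $B$ be an element of weight zero in a $\G$-algebra $\A$. There exist a
finite-dimensional module $V=L_\eta$ and an element
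$\widetilde B\in(\End V\ot\A)^\g$ such that
$\langle\widetilde B(1_\eta\ot u)\rangle=Bu$ for every vector $u$ of every
$\A$-module.
\end{lemma}

\begin{proof}
Take a finite-dimensional $\G$-submodule $W\subset\A$ containing $B$. Choose a
dominant integral $\eta$ so that $\eta+\gamma$ is dominant for all weights
$\gamma$ of $W$. By the Weyl character formula, $L_{\eta+\gamma}$ then has
multiplicity $\dim W^\gamma$ in $V\ot W$. So the source and the target of the
map
\[
(\End V\ot W)^\g=\Hom_\g(V,V\ot W)\to W^0:\quad
\varphi\mapsto\langle\varphi(1_\eta)\rangle
\]
have the same dimension. The map is injective by Lemma \ref{inj}. Let
$\widetilde B$ be the preimage of~$B$.
\end{proof}

\subsection{A central element}

For a finite-dimensional module $V=L_\eta$ let
$\delta:\U(\g)\to\End V\ot\U(\g)$ be the homomorphism such that
$\delta(X)=X\ot1+1\ot X$ for $X\in\g$. We write $\tr$ for the trace in the
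tensor factor $\End V$. It commutes with the action of $\g$. In particular,
$\tr\delta(Z)\in\Zg$ for any $Z\in\Zg$.

\begin{lemma}\label{central}
Let $\la+\rho$ be nonsingular and let $V=L_\eta$ be finite-dimensional. There
exists $Z\in\Zg$ such that $(\tr\delta(Z))(\la)\ne0$, and such that in
$V\ot M_\la$ we have
\begin{equation}\label{incl}
Z\,(V\ot1_\la)\subset\U(\n)\,(1_\eta\ot1_\la).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of weights of $V$, and let $C_1,\dots,C_r$ be free
generators of $\Zg$. For $y\in\h^*$ put
\[
c(y)=\prod_{i=1}^r\ \prod_{\be\in\Gamma\setminus\{\eta\}}
\bigl(C_i(y+\eta-\be)-C_i(y)\bigr).
\]
By (b), for each $\be\in\Gamma\setminus\{\eta\}$ some $C_i$ separates the
points $\la+\eta-\be$ and $\la$. After a generic linear change of the
generators, every $C_i$ separates each of these pairs of points. So we may
assume that $c(\la)\ne0$.

The set $\Gamma$ is stable under $\Sym$. Hence the left hand side of
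\eqref{bez} below is invariant under the shifted action of $\Sym$ on
$x\in\h^*$, and is a polynomial in $C_1(x),\dots,C_r(x)$ and $y$. It vanishes
at $x=y+\eta$. Therefore
\begin{equation}\label{bez}
\prod_{\be\in\Gamma}\bigl(C_i(x-\be)-C_i(y)\bigr)
=\sum_{j=1}^rD_{ij}(x,y)\,\bigl(C_j(x)-C_j(y+\eta)\bigr)
\end{equation}
for certain polynomials $D_{ij}(x,y)$ which are invariant in $x$. Define
$Z_y\in\Zg$ by
\[
Z_y(x)=\det\bigl[D_{ij}(x,y)\bigr]_{i,j=1}^r .
\]
This element depends on $y$ polynomially. Take the Jacobians with respect to
$x$ of the two sides of \eqref{bez}, at the point $x=y+\eta$. By (a) we get
\begin{equation}\label{jac}
c(y)\,d(y)=Z_y(y+\eta)\,d(y+\eta).
\end{equation}

Now let $y$ be dominant integral. Then $V\ot L_y$ is the direct sum of
$\U(\n)(1_\eta\ot1_y)\cong L_{y+\eta}$ and of some modules $L_{y+\be}$ with
$\be\in\Gamma\setminus\{\eta\}$. For any of the latter, put $x=y+\be$ in
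\eqref{bez}. All the left hand sides vanish. The differences
$C_j(y+\be)-C_j(y+\eta)$ do not all vanish, because distinct dominant integral
weights lie in distinct orbits. Hence $Z_y(y+\be)=0$. Thus $Z_y$ acts on
$V\ot L_y$ as $Z_y(y+\eta)$ times the projector onto $L_{y+\eta}$.

By \eqref{jac}, the trace of this operator on $V\ot L_y$ is $c(y)\dim L_y$. So
the central element $\tr\delta(Z_y)$ acts on $L_y$ by $c(y)$. The dominant
integral weights are Zariski dense in $\h^*$, hence
$(\tr\delta(Z_y))(y)=c(y)$ for all $y$.

Next fix $e\in V^\be$, and identify every $V\ot M_y$ with $V\ot\U(\n)$ as an
$\n$-module. The vector $Z_y(e\ot1_y)$ then depends on $y$ polynomially, while
the subspace $\U(\n)(1_\eta\ot1_y)$ does not depend on $y$. If all $y(H_\al)$
are large positive integers, the map $V\ot M_y\to V\ot L_y$ is bijective in
weight $y+\be$, so the vector lies in the subspace. These $y$ are also Zariski
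dense, hence it lies there for all $y$. We can now take $Z=Z_\la$.
\end{proof}

\subsection{Primitive vectors}

\begin{theorem}\label{main}
Let $K$ be any module over a $\G$-algebra $\A$, and let $\la+\rho$ be
nonsingular. Suppose that $u,v\in K^{[\la]}$ and $v\in\A u$. Then
$v\in\A^\g u$. If $\ES_\la=\Sym_\la$, then $v\in\A^\G u$.
\end{theorem}

\begin{proof}
We have $v=Bu$ for some $B\in\A$, which can be taken of weight zero. Choose
$V$ and $\widetilde B$ by Lemma \ref{lift}, and then $Z$ by Lemma
\ref{central}. The action of $\widetilde B$ on $V\ot K$ commutes with that of
$\g$. So $\widetilde B(1_\eta\ot u)$ and $1_\eta\ot v$ are primitive vectors
with the same leading term. They are equal by Lemma \ref{inj}.

Let $e\in V$. By \eqref{incl} there is $X\in\U(\n)$ such that
$Z(e\ot w)=X(1_\eta\ot w)$ for $w=1_\la\in M_\la$, and hence for every
$w\in K^{[\la]}$. Therefore
\[
\widetilde BZ\,(e\ot u)=\widetilde BX\,(1_\eta\ot u)=X\,(1_\eta\ot v)
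=Z\,(e\ot v).
\]
By taking the trace over $V$ we obtain
\[
\tr\bigl(\widetilde B\,\delta(Z)\bigr)\,u=(\tr\delta(Z))\,v .
\]
The right hand side equals $v$ times a non-zero number, and
$\tr(\widetilde B\,\delta(Z))\in\A^\g$. Thus $v=Yu$ for some $Y\in\A^\g$.

Suppose that $\ES_\la=\Sym_\la$. Then $\tau^{-1}\circ\la\notin\Sym\circ\la$ for
any $\tau\in\mathfrak T\setminus\{1\}$. Choose $C\in\Zg$ which vanishes at all
these points $\tau^{-1}\circ\la$, while $C(\la)=1$. Let $\hat\tau\in\G$
represent $\tau\in\mathfrak T$. Then $\hat\tau(C)$ acts on $u$ by
$C(\tau^{-1}\circ\la)$. So the element $\sum_{\tau\in\mathfrak T}\hat\tau(YC)$
of $\A^\G$ takes $u$ to $v$.
\end{proof}

%=====================================================================
\section{Intertwining operators}

\subsection{Coinvariants}

Let $\cH$ be a $\G$-algebra with the homomorphism $\zeta:\U(\g)\to\cH$. Let
$\cP=\cH/\cI$ be an irreducible $\cH$-module in which the coset $v_0$ of $1$
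is a primitive vector, of weight $\kappa$. Every Howe system in the sense of
\cite[Subsection 2.1]{KN} is an example: there $\cH$ is the Weyl or Clifford
algebra of a space $U\oplus U^*$, and $\cI=\cH U^*$. Since $\G$ acts on $\cH$
rationally, $\h$ acts on $\cP=\cH v_0$ semisimply and $\n'$ acts locally
nilpotently.

Regard $\A=\U(\g)\ot\cH$ as a $\G$-algebra, by mapping $X\in\g$ to
$X\ot1+1\ot\zeta(X)$. Write $K_\n=K/\n K$ for any $\g$-module $K$, and put
\[
\Mr_\mu^\la=(M_\mu\ot\cP)_\n^\la,\qquad\Lr_\mu^\la=(L_\mu\ot\cP)_\n^\la .
\]
There is a natural surjection of $\A^\g$-modules
$\pi:\Mr_\mu^\la\to\Lr_\mu^\la$. Square brackets around a vector will denote
its class in the coinvariants. Since $M_\mu$ is free of rank one over
$\U(\n)$, the map $\iota_0:u\mapsto[1_\mu\ot u]$ is a bijection
$\cP^{\la-\mu}\to\Mr_\mu^\la$.

From now on $\la+\rho$ is nonsingular. For $\al>0$ put
$h_\al=(\la+\rho)(H_\al)$ and
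\[
\Pi_\al=\sum_{s=0}^\infty\,
\frac{(-1)^s\,F_\al^sE_\al^s}{s!\,(h_\al+1)\cdots(h_\al+s)}\ .
\]
Let $\si_c$ be the reflection in a simple root $\al_c$. Fix a reduced
decomposition $\si_{c_\ell}\cdots\si_{c_1}$ of the longest element of $\Sym$,
and put
\[
\om_k=\si_{c_k}\cdots\si_{c_1},\qquad\be_k=\om_{k-1}^{-1}(\al_{c_k}),\qquad
\Pi=\Pi_{\be_\ell}\cdots\Pi_{\be_1}.
\]
Then $\be_1,\dots,\be_k$ are the positive roots made negative by $\om_k$. The
product $\Pi$ is the \emph{extremal projector}, evaluated at $\la$. We use it
through the following theorem of \cite{AST}; see also \cite{Z}. If $\h$ acts
on a $\g$-module $K$ semisimply and $\n'$ acts locally nilpotently, then $\Pi$
maps $K^\la$ to $K^{[\la]}$ and annihilates $(\n K)^\la$. It is clear that
$\Pi$ fixes the primitive vectors, and that $[\Pi w]=[w]$. Hence
\begin{equation}\label{proj}
\text{the natural map }K^{[\la]}\to K_\n^\la
\text{ is bijective, with the inverse }[w]\mapsto\Pi w .
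\end{equation}

\begin{lemma}\label{kernel}
For $u\in\cP^{\la-\mu}$ we have $\pi(\iota_0(u))=0$ if and only if $\Pi u=0$.
\end{lemma}

\begin{proof}
By \eqref{proj}, the class $\pi(\iota_0(u))$ is zero if and only if the
primitive vector $\Pi(1_\mu\ot u)$ of $L_\mu\ot\cP$ is zero. By Lemma
\ref{inj} it now suffices to show that
\begin{equation}\label{lead}
\langle\,\Pi(1_\mu\ot u)\,\rangle=\Pi u .
\end{equation}
Let $\q_k$ be the span of
$F_{\be_1},\dots,F_{\be_k},E_{\be_{k+1}},\dots,E_{\be_\ell}$. This is the
subalgebra obtained from $\n'$ by applying $\om_k^{-1}$. By the
Poincar\'e--Birkhoff--Witt theorem, the subspace $W_k=\U(\q_k)\,\q_k1_\mu$ is
spanned by the vectors $F_{\be_1}^{s_1}\cdots F_{\be_k}^{s_k}1_\mu$ with
$s_1+\dots+s_k>0$. Thus $0=W_0\subset\dots\subset W_\ell=\n L_\mu$. Since
$E_{\be_k}\in\q_{k-1}$ and $F_{\be_k}\in\q_k$, for any $w\in\cP$
\begin{align*}
E_{\be_k}(1_\mu\ot w+W_{k-1}\ot\cP)&\subset1_\mu\ot E_{\be_k}w+W_{k-1}\ot\cP,\\
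F_{\be_k}(1_\mu\ot w+W_k\ot\cP)&\subset1_\mu\ot F_{\be_k}w+W_k\ot\cP .
\end{align*}
So $\Pi_{\be_k}$ maps $1_\mu\ot w+W_{k-1}\ot\cP$ to
$1_\mu\ot\Pi_{\be_k}w+W_k\ot\cP$. Taking $k=1,\dots,\ell$ in turn gives
\eqref{lead}.
\end{proof}

\subsection{Zhelobenko operators}

Write $E_c,F_c,H_c$ for $E_\al,F_\al,H_\al$ with $\al=\al_c$. Choose
representatives $\hat\si_c\in\G$ of the simple reflections, and put
$\hat\om_k=\hat\si_{c_k}\cdots\hat\si_{c_1}$. The \emph{Zhelobenko maps}
\cite{KO} are given for $Y\in\A$ by
\[
\xic_c(Y)=\sum_{s=0}^\infty\,\bigl(s!\,H_c(H_c-1)\cdots(H_c-s+1)\bigr)^{-1}
E_c^s\,\ad_{F_c}^s(\hat\si_c(Y)).
\]
The sum is finite. It lies in the ring of fractions $\bar\A$ obtained from
$\A$ by inverting all $H_\al+j$ with $j\in\mathbb Z$.

The automorphism $\hat\om_k$ of $\cH$ induces a bijection from $\cP$ to
$\cP_k=\cH/\hat\om_k(\cI)$. The $\A$-module $K_k=M_{\om_k\circ\mu}\ot\cP_k$ is
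generated by the vector $w_k=1_{\om_k\circ\mu}\ot\hat\om_k(v_0)$. As above, we
have a bijection
\[
\iota_k:\cP^{\la-\mu}\to(K_k)_\n^{\om_k\circ\la}:\quad
u\mapsto[1_{\om_k\circ\mu}\ot\hat\om_k(u)].
\]
The operator $\xic_0$ on $\Mr_\mu^\la$ is the composition over
$k=1,\dots,\ell$ of the maps
\begin{equation}\label{rule}
(K_{k-1})_\n^{\om_{k-1}\circ\la}\to(K_k)_\n^{\om_k\circ\la}:\quad
[Yw_{k-1}]\mapsto[\xic_{c_k}(Y)\,w_k],
\end{equation}
where $Y\in1\ot\cH$ has the appropriate weight.

\begin{lemma}\label{zhel}
The map \eqref{rule} is well defined, and is given by
\begin{equation}\label{step}
\iota_{k-1}(u)\mapsto\iota_k(\Pi_{\be_k}u).
\end{equation}
Consequently, $\xic_0(\iota_0(u))=\iota_\ell(\Pi u)$ for all
$u\in\cP^{\la-\mu}$.
\end{lemma}

\begin{proof}
Put $c=c_k$ and $\be=\be_k$. Let $Y=1\ot\hat\om_{k-1}(B)$ where $Bv_0=u$. As
$\om_k^{-1}(\al_c)=-\be$, the automorphism $\hat\om_k^{-1}$ takes $E_c,F_c$ to
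$tF_\be,t^{-1}E_\be$ for some $t\ne0$. Further, $E_c$ annihilates
$1_{\om_k\circ\mu}$ and $E_\be$ annihilates $v_0$. Hence
\[
E_c^s\,\ad_{F_c}^s(\hat\si_c(Y))\,w_k
=1_{\om_k\circ\mu}\ot\hat\om_k(F_\be^sE_\be^s\,u).
\]
On this vector $H_c$ acts by $(\om_k\circ\la)(H_c)=-h_\be-1$. So the $s$th
denominator in $\xic_c(Y)$ acts by the non-zero number
$(-1)^s\,s!\,(h_\be+1)\cdots(h_\be+s)$.
\end{proof}

\begin{remark}
In \cite{KN} the operator $\xic_0$ is induced by the product
$\xic_{c_\ell}\cdots\xic_{c_1}$ on $\bar\A/\n\bar\A$ when no $h_\al$ is an
integer, and is then extended by continuity with $\la-\mu$ fixed. Let us
recall why this gives the same operator; cf.\ \cite[Subsection 3.1]{KN}. It is
enough to see that for such generic $\la$ the rule \eqref{rule} holds for all
$Y\in\A$. Put $c=c_k$. Modulo $\n\bar\A$ one has
\[
\xic_c(\n\A)=\xic_c(\A E_c)=0,\qquad
\xic_c(YH)=\xic_c(Y)\,(\si_c\circ H)\quad\text{for}\ H\in\h,
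\]
where $(\si_c\circ H)(x)=(\si_c\circ x)(H)$; see \cite{KO} or
\cite[Section 3]{KN1}. The annihilator of $w_{k-1}$ is the left ideal
generated by $E_c$, by all $H-(\om_{k-1}\circ(\mu+\kappa))(H)$, and by the
span $W$ of $1\ot\hat\om_{k-1}(\cI)$ and of the $E_\al\ot1$ with
$\al\ne\al_c$. The space $\hat\si_c(W)$ is stable under $\ad_{F_c}$ and
annihilates $w_k$. So $[Yw_{k-1}]=0$ implies $[\xic_c(Y)w_k]=0$, as required.
Since $\xic_c(XY)=X\xic_c(Y)$ for $X\in\A^\G$, we also see that $\xic_0$
intertwines the actions of $\A^\G$ for generic $\la$. By continuity it does so
whenever $\la+\rho$ is nonsingular.
\end{remark}

\subsection{Irreducibility theorem}

\begin{theorem}\label{irr}
Let $\la+\rho$ be nonsingular and let $\mu\in\h^*$ be arbitrary. Then
$\Ker\xic_0=\Ker\pi$. The quotient $\Mr_\mu^\la/\Ker\xic_0\cong\Lr_\mu^\la$ is
zero or irreducible over $\A^\g$. If $\ES_\la=\Sym_\la$, then it is zero or
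irreducible over $\A^\G$.
\end{theorem}

\begin{proof}
The two kernels coincide by Lemmas \ref{kernel} and \ref{zhel}. Due to
\eqref{proj}, the $\A^\g$-module $\Lr_\mu^\la$ is equivalent to $K^{[\la]}$
where $K=L_\mu\ot\cP$. Since $\End_\g L_\mu=\CC$, the density theorem shows
that any non-zero $\A$-submodule of $K$ contains a non-zero decomposable
tensor. Such a tensor generates $K$, so $K$ is irreducible. Now apply Theorem
\ref{main}.
\end{proof}

In \cite[Theorem 3.8]{KN} the last assertion is also stated for an algebra
$\mathrm Q$ which contains the image of $\A^\G$. Its elements act by
$[w]\mapsto[Y\,\Pi w]$ for certain $Y\in\A$ of weight zero. These operators
commute with $\pi$, so that version of the theorem follows as well.

%=====================================================================
\section{Yangians and reductive dual pairs}

\subsection{Reductive dual pairs}

Let $\theta=\pm1$. Let $\cP$ be the symmetric algebra if $\theta=1$, or the
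exterior algebra if $\theta=-1$, on generators $x_{ai}$ with $1\le a\le m$ and
$1\le i\le n$. Let $\cH$ be the algebra of operators on $\cP$ generated by the
multiplications $x_{ai}$ and the left derivations $\partial_{ai}$. The pair
$(\G,\G')$ is $(\GL_m,\GL_n)$, or one of the \emph{twisted} pairs
\[
(\SP_{2m},\OO_n),\ (\OO_{2m},\SP_n)\ \text{ for }\theta=1;\qquad
(\SP_{2m},\SP_n),\ (\OO_{2m},\OO_n)\ \text{ for }\theta=-1 .
\]
Denote by $\g'$ the Lie algebra of $\G'$. For $\G=\GL_m$ put
$\zeta(E_{ab})=\sum_ix_{ai}\partial_{bi}$. For each $i$, the group $\GL_m$
transforms the $x_{ai}$ as the standard basis of $\CC^m$, and the
$\partial_{ai}$ as the dual basis.

For a twisted pair put $\bi=n+1-i$. Put $\theta_i=-1$ if $\G'=\SP_n$ and
$i>n/2$, and $\theta_i=1$ otherwise. Then $\G'$ preserves the form on $\CC^n$
with the matrix $[\theta_i\delta_{\bi j}]$. This differs from \cite{KN} only
by a renumbering of the basis. The Lie algebra $\g=\spl_{2m}$ or $\so_{2m}$ is
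spanned respectively by the elements
$F_{ab}=E_{ab}-\operatorname{sign}(ab)\,E_{-b,-a}$ or
$F_{ab}=E_{ab}-E_{-b,-a}$, where $a,b=\pm1,\dots,\pm m$. For $a>0$ put
\[
p_{-a,i}=x_{ai},\quad q_{-a,i}=\partial_{ai},\quad
p_{ai}=-\theta\,\theta_i\,\partial_{a\bi},\quad q_{ai}=\theta_i\,x_{a\bi},
\]
and let $\zeta(F_{ab})=\theta\,\delta_{ab}\,n/2-\theta\sum_iq_{ai}\,p_{bi}$.
For each $i$, the group $\G$ transforms the $q_{ai}$ as the standard basis of
$\CC^{2m}$, and the $p_{ai}$ as the dual basis.

Let $\n'$ be spanned by the $E_{ab}$ or $F_{ab}$ with $a<b$. We are then in
the setting of Subsection 2.1 with $v_0=1$, and $\zeta(\g)$ commutes with the
natural action of $\G'$ on $\cP$; see \cite{H}. The labels of a weight $\mu$
are $\mu_a=\mu(E_{aa})$ or $\mu_a=\mu(F_{aa})$ for $a=1,\dots,m$. We have
$\kappa_a=0$ for $\G=\GL_m$, and $\kappa_a=\theta n/2$ otherwise. Put
\[
\nu=\la-\mu-\kappa,\qquad z_a=\mu_a+\rho_a .
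\]
We assume that all $\nu_a$ are non-negative integers, at most $n$ if
$\theta=-1$. Otherwise $\cP^{\la-\mu}=0$.

\subsection{Tensor products}

The Yangian $\Y(\gl_n)$ is generated by the coefficients of formal series
$T_{ij}(x)=\delta_{ij}+O(x^{-1})$, subject to the relations
\begin{equation}\label{yrel}
(x-y)\,[T_{ij}(x),T_{kl}(y)]=T_{kj}(x)\,T_{il}(y)-T_{kj}(y)\,T_{il}(x).
\end{equation}
Its comultiplication is $T_{ij}(x)\mapsto\sum_kT_{ik}(x)\ot T_{kj}(x)$. For
$\g'=\spl_n,\so_n$ the twisted Yangian $\Y(\g')\subset\Y(\gl_n)$ is generated
by the coefficients of
\begin{equation}\label{sij}
S_{ij}(x)=\sum_{k=1}^n\theta_i\theta_k\,T_{\bk\bi}(-x)\,T_{kj}(x).
\end{equation}
The coefficients at $x^{-1}$ span a copy of $\g'$. For $n=2l$, exchanging the
indices $l$ and $l+1$ defines an automorphism of $\Y(\so_n)$. The pullback of
a module through it is the \emph{conjugate} module.

Let $\Phi_t^k$ be the $k$th symmetric power of $\CC^n$ if $\theta=1$, or the
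$k$th exterior power if $\theta=-1$, with $T_{ij}(x)$ acting as
$\delta_{ij}+E_{ij}(x+\theta t)^{-1}$. The space $\cP^{\la-\mu}$ consists of
the elements having degree $\nu_a$ in $x_{a1},\dots,x_{an}$ for every $a$. We
identify it with
\[
\Phi=\Phi^{\nu_1}_{z_1+\frac12}\ot\dots\ot\Phi^{\nu_m}_{z_m+\frac12},
\]
and then with $\Mr_\mu^\la$ by using $\iota_0$. Let $E$ and $F$ be the
matrices with the $a,b$ entries $E_{ba}$ and $F_{ab}$. For $\G=\GL_m$ and for
a twisted pair respectively, consider the series
\begin{equation}\label{olsh}
\begin{gathered}
\delta_{ij}+\sum_{a,b}\,(x+\theta m/2+\theta E)^{-1}_{ab}\ot x_{ai}\partial_{bj},\\
\delta_{ij}+\sum_{a,b}\,(x\pm\tfrac12+\theta m-\theta F)^{-1}_{ab}\ot p_{ai}\,q_{bj}.
\end{gathered}
\end{equation}
The upper sign is for $\g'=\so_n$ and the lower one is for $\g'=\spl_n$. We
quote the following result of \cite{KN1,KN2,KN3,KN4}, in the normalization of
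\cite[Section 4]{KN}. \emph{The coefficients of the series \eqref{olsh} belong
to $\A^\G$. These series act on $\Mr_\mu^\la=\Phi$ as $T_{ij}(x)$ and
$f(x)S_{ij}(x)$ respectively, where $f(x)\in1+x^{-1}\CC[[x^{-1}]]$ does not
depend on $i,j$.} The same works identify the target of $\xic_0$ with another
tensor product. We will only need the kernel of $\xic_0$, which is the kernel
of $\Pi$ on $\Phi$.

The next proposition is proved by the method of \cite{MO}, as in
\cite[Subsection 4.3]{KN}.

\begin{proposition}\label{onto}
The algebras $\A^\G$ and $\Y(\g')$ have the same image in $\End\Phi$.
\end{proposition}

\begin{proof}
The algebra $\U(\g)^\G\ot1$ acts on $\Phi$ by scalars. So it suffices to show
that together with the coefficients of \eqref{olsh} it generates $\A^\G$.
Filter $\A$ by the total degree in $\g\ot1$ and in the $x_{ai},\partial_{ai}$.
As a $\G$-module, $\operatorname{gr}\A$ is a quotient of a direct sum of
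tensor products of copies of the defining module and of its dual. Since $\G$
is reductive, the first fundamental theorem \cite[Theorems 1A and 1B]{H} shows
that $(\operatorname{gr}\A)^\G$ is spanned by complete contractions of
indices. Up to a sign, any contraction is a product of closed chains
$\sum_a(E^s)_{aa}\ot1$ or $\sum_a(F^s)_{aa}\ot1$, and of open chains
\[
\sum_{a,b}\,(E^s)_{ab}\ot x_{ai}\partial_{bj}\qquad\text{or}\qquad
\sum_{a,b}\,(F^s)_{ab}\ot p_{ai}\,q_{bj}.
\]
For a twisted pair we use here that $F$ is skew relative to the form on
$\CC^{2m}$, and that this form identifies the family $(q_{ai})_a$ with
$\pm(p_{a\bi})_a$. The closed chains lift to $\U(\g)^\G\ot1$. Up to signs, the
open chains lift to the coefficients at $x^{-s-1}$ in \eqref{olsh}. Induction
on the degree completes the proof.
\end{proof}

\subsection{Irreducible quotients}

\begin{theorem}\label{yang}
Let $\la+\rho$ be nonsingular. Then $\Psi=\Phi/\Ker\xic_0$ is a
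$\Y(\g')$-module. Suppose that $\Psi\ne0$.

{\rm(i)} If $\ES_\la=\Sym_\la$, in particular if $\G=\GL_m$ or $\SP_{2m}$, then
$\Psi$ is irreducible.

{\rm(ii)} If $(\G,\G')=(\OO_{2m},\OO_n)$, then $\Psi$ is irreducible under the
joint action of $\Y(\so_n)$ and $\OO_n$. For odd $n$ it is irreducible over
$\Y(\so_n)$. For even $n$ it is either irreducible and self-conjugate, or the
direct sum of two non-equivalent irreducible modules conjugate to each other.
\end{theorem}

\begin{proof}
The first assertion and (i) follow from Theorem \ref{irr} and Proposition
\ref{onto}. For (ii) we use a reflection operator, as in
\cite[Subsection 4.5]{KN}. Take a vector $(c_1,\dots,c_n)\in\CC^n$ with
$\sum c_ic_\bi=1$, and put $x_a=\sum_ic_ix_{ai}$ and
$\partial_a=\sum_ic_i\partial_{a\bi}$. The reflection $\upsilon\in\OO_n$ in
this vector acts on $\cP$ as
\[
R=\prod_{a=1}^m\,(1-2x_a\partial_a)
=\prod_{a=1}^m\,(\partial_ax_a-x_a\partial_a).
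\]
Identify $R$ with $1\ot R$. Then $R\in\A^\g$ and $R^2=1$. The element of
$\OO_{2m}$ which exchanges the basis vectors with indices $1$ and $-1$ also
exchanges $x_1$ and $\partial_1$. So it takes $R$ to $-R$. Hence $R$
normalizes $\A^\G$, and $\A^\g=\A^\G\oplus\A^\G R$. By Theorem \ref{irr} and
Proposition \ref{onto}, the space $\Psi$ is irreducible under $\Y(\so_n)$ and
$\upsilon$ together.

Any $\Y(\so_n)$-submodule of $\Phi$ is stable under $\mathrm{SO}_n$. If $n$ is
odd, then $-\upsilon\in\mathrm{SO}_n$ while $-1$ acts on $\Phi$ by a scalar.
So $\Psi$ is irreducible over $\Y(\so_n)$. If $n=2l$, let $\upsilon$ exchange
the basis vectors with indices $l$ and $l+1$. For an irreducible submodule
$\Psi_1\subset\Psi$, the submodule $R\Psi_1$ is conjugate to $\Psi_1$, and
$\Psi=\Psi_1+R\Psi_1$. Thus either $\Psi=\Psi_1=R\Psi_1$, or the sum is direct.
By the Burnside theorem, the image of $\A^\G$ in $\End\Psi$ has dimension at
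least $(\dim\Psi)^2/2$. Two equivalent direct summands would give only
$(\dim\Psi)^2/4$.
\end{proof}

%=====================================================================
\section{Irreducible representations of Yangians}

\subsection{Highest weights}

Put $l=\lfloor n/2\rfloor$, and write $[Q]=Q(x+\frac12)/Q(x-\frac12)$ for any
polynomial $Q\ne0$. Two $\Y(\g')$-modules are \emph{similar} if they differ by
an automorphism induced by $T_{ij}(x)\mapsto g(x)T_{ij}(x)$, where
$g(x)\in1+x^{-1}\CC[[x^{-1}]]$. A finite-dimensional $\Y(\so_n)$-module is
\emph{integrable} if the action of $\so_n$ on it comes from $\mathrm{SO}_n$. A
non-zero vector is \emph{highest} if it is annihilated by all $T_{ij}(x)$, or
by all $S_{ij}(x)$ in the twisted case, with $i<j$.

We recall the classification from \cite{D} and
\cite[Theorems 4.3.8, 4.4.14, 4.5.9]{M}, in the form used in
\cite[Section 5]{KN}. Take a non-zero irreducible finite-dimensional
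$\Y(\g')$-module, integrable if $\g'=\so_n$. It has a highest vector, unique
up to a scalar. The series $T_{ii}(x)$ or $S_{ii}(x)$ act on this vector by
scalar series $t_i(x)$ or $s_i(x)$. For $\g'=\gl_n$ there are monic
polynomials $P_1,\dots,P_{n-1}$ such that
\begin{equation}\label{dr}
t_i(x)/t_{i+1}(x)=[P_i].
\end{equation}
In the twisted case there are monic polynomials $Q_1,\dots,Q_l$, with $Q_l$
even if $n=2l$, such that
\begin{equation}\label{mo}
\frac{s_{n-k}(x)}{s_{n-k+1}(x)}=[Q_k]\quad\text{for }1\le k<n/2,\qquad
\frac{s_{l+1}(-x)}{s_{l+1}(x)}=[Q_l]\quad\text{if }n=2l .
\end{equation}
For $\g'=\so_{2l}$ one may first have to replace the module by its conjugate.
An irreducible module obeying \eqref{dr} or \eqref{mo} is determined by its
polynomials up to equivalence and similarity. For $\g'=\so_{2l}$ it is
self-conjugate if and only if $Q_l(0)\ne0$.

\subsection{The highest vector}

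From now on $\theta=-1$. Put
\begin{equation}\label{polys}
P_i(x)=\prod_{\nu_a=i}(x-z_a),\qquad
Q_k(x)=\prod_{\nu_a=k}(x+z_a)\prod_{\nu_a=n-k}(x-z_a),
\end{equation}
and let $\psi\in\Phi$ be the product of all $x_{ai}$ with $i\le\nu_a$.

\begin{lemma}\label{high}
The vector $\psi$ is highest. It obeys \eqref{dr} or \eqref{mo} with the
polynomials \eqref{polys}.
\end{lemma}

\begin{proof}
Give $x_{ai}$ the degree $i$. Then $T_{ij}(x)$ and $S_{ij}(x)$ have degree
$i-j$, and $\psi$ spans the component of $\Phi$ of the least degree. So $\psi$
is highest, and so is each of its tensor factors. The comultiplication now
gives
\[
t_i(x)=\prod_{\nu_a\ge i}\,(x-z_a+\tfrac12)/(x-z_a-\tfrac12),
\]
which implies \eqref{dr}. Let $i\ge\bi$, and apply \eqref{sij} with $j=i$ to
$\psi$. The terms with $k<i$ vanish. For $k>i$ we have
$T_{\bk\bi}(-x)\psi=0$, so the term is $\pm[T_{\bk\bi}(-x),T_{ki}(x)]\,\psi$.
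It vanishes by \eqref{yrel}, because $\bk<i$. Thus
$s_i(x)=t_\bi(-x)\,t_i(x)$. By \eqref{dr}, the $k$th ratio in \eqref{mo} then
equals $[P_{n-k}(x)P_k(-x)]=[Q_k]$ for every $k=1,\dots,l$.
\end{proof}

Call the pair $(\la,\mu)$ \emph{good} if $\la+\rho$ is nonsingular and
\begin{equation}\label{good}
(\la-\mu)(H_\al)\ge0\quad\text{for every }\al>0\text{ such that }h_\al=0 .
\end{equation}
When written in terms of labels, these are the hypotheses of
\cite[Theorems 5.1, 5.3--5.5]{KN}. The term comes from \cite{KNP}. The
eigenvalues in the next proof were first found in \cite{KN2,KN4}.

\begin{lemma}\label{nonzero}
If $(\la,\mu)$ is good, then $\Pi\psi\ne0$.
\end{lemma}

\begin{proof}
The root vectors of $\g$ act on $\cP$ as multiples of operators of the form
\[
\sum_ix_{ai}\partial_{bi}\quad(a\ne b),\qquad
\sum_i\theta_i\,x_{a\bi}\,x_{bi},\qquad
\sum_i\theta_i\,\partial_{ai}\,\partial_{b\bi}.
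\]
These annihilate $\psi$ when $\nu_a\ge\nu_b$, when $\nu_a+\nu_b\ge n$ and when
$\nu_a+\nu_b\le n$ respectively. So for each $\al>0$ at least one of
$E_\al,F_\al$ annihilates $\psi$. If $E_\al\psi=0$, then $\Pi_\al\psi=\psi$.
Otherwise $F_\al\psi=0$ and $k=(\mu-\la)(H_\al)$ is a positive integer, as
$\cP$ is finite-dimensional. Then
$F_\al^sE_\al^s\psi=s!\,k(k-1)\cdots(k-s+1)\,\psi$, so that
\[
\Pi_\al\psi=\sum_{s=0}^k\,(-1)^s\,
\frac{k(k-1)\cdots(k-s+1)}{(h_\al+1)\cdots(h_\al+s)}\ \psi
=\frac{h_\al}{h_\al+k}\ \psi .
\]
The sum is evaluated by induction on $k$. Here $h_\al\ne0$ by \eqref{good}.
\end{proof}

\subsection{Realization theorem}

\begin{theorem}
Let $\theta=-1$ and $\Psi=\Phi/\Ker\xic_0$.

{\rm(i)} If $(\la,\mu)$ is good, then $\Psi$ is a non-zero irreducible
$\Y(\g')$-module with the polynomials \eqref{polys}, unless $\g'=\so_{2l}$ and
$(\nu_a,z_a)=(l,0)$ for some $a$. In the latter case $\Psi$ is the direct sum
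of an irreducible module with these polynomials and of its conjugate, and the
two summands are not equivalent.

{\rm(ii)} Up to equivalence and similarity, every non-zero irreducible
finite-dimensional $\Y(\g')$-module, integrable if $\g'=\so_n$, occurs in
{\rm(i)} as $\Psi$ or as one of the two summands.
\end{theorem}

\begin{proof}
By Lemmas \ref{zhel} and \ref{nonzero}, the image of $\psi$ in $\Psi$ is not
zero. Hence it has a non-zero component in one of the at most two irreducible
summands given by Theorem \ref{yang}. By Lemma \ref{high}, that summand has
the polynomials \eqref{polys}. There are two summands exactly when
$\g'=\so_{2l}$ and this one is not self-conjugate, that is when $Q_l(0)=0$.
This proves (i).

Any sequence of polynomials from Subsection 4.1 has the form \eqref{polys} for
some $m\ge1$ and some pairs $(\nu_a,z_a)$. If all the polynomials equal $1$,
take $m=1$ and $\nu_1=0$. The pairs determine weights $\la$ and $\mu$, where
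$\la+\rho$ may be singular. The simultaneous shifted action of $\Sym$ on $\la$
and $\mu$ permutes the pairs. In the twisted case it may also replace some of
them by $(n-\nu_a,-z_a)$. So it does not change the polynomials. By using this
action we can arrange that
\[
\operatorname{Re}h_\al+\varepsilon\,(\la-\mu)(H_\al)\ge0
\]
for all $\al>0$ and all sufficiently small $\varepsilon>0$. Then $(\la,\mu)$ is
good, and (ii) follows from (i) and the classification.
\end{proof}

%=====================================================================
\end{document}
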